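\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumitem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\1}{{\mathbf 1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{theo}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title{Influences, uniform enlargement and log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the theory of influences of variables from product measures to arbitrary log-concave measures. The main result is a Kahn--Kalai--Linial inequality which involves the measure only through its one-dimensional marginals and the norm of its covariance matrix. It matches the sharp bounds known for products up to a factor $\log\log n$. We also prove a dimension free junta theorem for log-concave measures on the cube with bounded covariance.
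\end{abstract}

\section{Introduction}

Let $\mu$ be a probability measure on $\R^n$ with density $e^{-V}$, where $V:\R^n\to(-\infty,+\infty]$ is convex, and let $\Omega$ be the interior of its support. The boundary measure of a Borel set $A$ for the uniform enlargement is
\[
\mu^+(A)=\liminf_{r\to0^+}\frac{\mu(A+(-r,r)^n)-\mu(A)}{r}.
\]
If $A$ is a smooth domain with unit normal $n_A$, this quantity is the sum of the $n$ terms $\int_{\Omega\cap\partial A}|\langle n_A,e_i\rangle|\,e^{-V}d\mathcal H_{n-1}$, called the influences of the variables on $A$. For a general Borel set we put
\[
\I_i(A)=\int_\Omega e^{-V}\,d|D_i\1_A|,
\]
where $D_i\1_A$ is the distributional derivative, and $\I_i(A)=+\infty$ if this derivative is not a locally finite measure on $\Omega$ (see \cite{AFP}). Variations are lower semicontinuous, so that $\sum_i\I_i(A)\le\mu^+(A)$. For the same reason, when $\mu$ is a product, $\I_i(A)$ is at most the geometric influence of Keller, Mossel and Sen \cite{KMS}. Our lower bounds therefore apply to their notion too.

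\medskip
An isoperimetric inequality bounds the sum of the influences from below. The theory of influences asserts that this sum is much larger when no single variable matters, and describes the sets for which it stays bounded. Its first result is the theorem of Kahn, Kalai and Linial \cite{KKL}: a balanced subset of the discrete cube has a variable with influence at least $c\log n/n$. It was extended to products of probability spaces in \cite{BKKKL} and refined by Talagrand \cite{Tal}. Friedgut \cite{Fri} showed that a subset of the discrete cube with bounded total influence is close to a junta, that is, a set depending on a bounded number of coordinates.

In the continuous setting, Keller, Mossel and Sen \cite{KMS} found the sharp order $(\log n)^{1-1/\alpha}/n$ for the powers of the measure $c_\alpha e^{-|t|^\alpha}dt$, $\alpha\ge1$. Building on work of Bobkov \cite{Bob}, Barthe and Huou \cite{BH} characterized the isoperimetric profiles $J$ which survive, up to a constant, in all powers of a space equipped with the uniform distance. They deduced the bound $cJ(1/n)$ for the powers of an even log-concave measure on the line satisfying such an inequality. Junta theorems for continuous product spaces are due to Austin \cite{Aus} and Bouyrie \cite{Bou}.

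These proofs use tensorization, rearrangement along coordinate lines, or a semigroup which commutes with each partial derivative (see Cordero-Erausquin and Ledoux \cite{CEL}). Such tools are not available for the uniform measure on a general convex body. Results for dependent variables have relied on other structures, such as the FKG lattice condition \cite{GG} or a fast Glauber dynamics on a graph of bounded degree \cite{KLMM}. For a log-concave measure with a logarithmic Sobolev inequality, one may also obtain Talagrand's $L^2$ inequality from the $H^{-1}$ estimate of Barthe and Klartag \cite{BK}. That route is Euclidean: it gains a factor $\sqrt{\log n}$ on standard deviations, where the cube allows $\log n$.

\medskip
We show here that convexity can take the place of independence. Let $X$ have law $\mu$. Assume that $\Cov(X)\le\kappa\,\mathrm{Id}$ and that the moments of order $\log n$ of the centered coordinates are at most $\sigma$. We prove that every Borel set satisfies
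\begin{equation}\label{eq:intro}
\max_i\I_i(A)\ge c\,\mu(A)(1-\mu(A))\,\frac{\theta}{n\log(2+\theta\sqrt\kappa)},\qquad\text{where }\theta=\frac{\log n}{\sigma}.
\end{equation}
For any log-concave measure on $[-1,1]^n$ with bounded covariance, the last fraction is of order $\log n/(n\log\log n)$. For such measures we also prove that a set with bounded perimeter is close to a finite union of boxes which involve a bounded number of coordinates. The factor $\log\log n$ is absent for product measures, and we have not been able to remove it.

The proof applies an isoperimetric inequality for small sets to the partial derivatives of a function. This idea has a precedent in the proof of the Kahn--Kalai--Linial theorem by Falik and Samorodnitsky \cite{FS}. It requires a bound on second derivatives, which we obtain from a nonlinear variational problem that keeps the influences small. Section~\ref{sec:iso} contains the isoperimetric estimates. Section~\ref{sec:main} states and proves the main inequalities, with consequences for variances and thresholds. Juntas are treated in Section~\ref{sec:junta}.

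\smallskip
We end with some notation. The letters $c,C,C_1$ denote positive universal constants; $c$ and $C$ may change from line to line. Integration with respect to $\mu$ is written $\E$, and $\|\cdot\|_{L^p}$ is the norm of $L^p(\mu)$. On $\R^n$, $|\cdot|$ is the Euclidean norm and $\|\cdot\|_r$ the $\ell_r$ norm. For $\rho\ge1$ we set
\[
K_\rho=\{w\in\R^n:\ \|w\|_\infty\le1,\ |w|\le\rho\},\qquad N_\rho(\xi)=\max_{w\in K_\rho}\langle\xi,w\rangle .
\]
The norm $N_\rho$ increases with $\rho$, equals $\|\cdot\|_1$ for $\rho\ge\sqrt n$, and satisfies $|\xi|\le N_\rho(\xi)\le\min(\|\xi\|_1,\rho|\xi|)$. Given $q\ge2$ and $M,\kappa>0$, we say that $\mu$ satisfies $(\mathcal H)$ if
\[
\Cov(X)\le\kappa\,\mathrm{Id}\qquad\text{and}\qquad\big(\E\|X-\E X\|_\infty^q\big)^{1/q}\le M,
\]
and we then write
\[
h=\frac qM,\qquad R=2+h\sqrt\kappa .
\]
This only names parameters: for each $q$, every log-concave measure satisfies $(\mathcal H)$ with some $M$ and $\kappa$. On the cube $[-1,1]^n$ one can take $M=2$ for all $q$.

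\section{Isoperimetric inequalities for small sets}\label{sec:iso}

We use two general facts about log-concave measures. The first is Borell's lemma (see \cite{BGVV}): for every seminorm $\varphi$ and $p\ge q\ge1$, one has $\|\varphi\|_{L^p}\le C\frac pq\|\varphi\|_{L^q}$. The second is the recent solution of the Kannan--Lov\'asz--Simonovits conjecture, for which we refer to Bizeul, Klartag and Lehec \cite{BKL} and to Balasubramanian and Kasiviswanathan \cite{BaK}. The two inequalities below are equivalent up to constants \cite{Mil}.

\begin{theo}[\cite{BKL}]\label{th:kls}
If $\mu$ is log-concave with covariance matrix $\Sigma$, then for every Lipschitz function $f$,
\[
\Var(f)\le C\,\E\langle\Sigma\nabla f,\nabla f\rangle,\qquad \E|f-\E f|\le C\,\E\langle\Sigma\nabla f,\nabla f\rangle^{1/2}.
\]
\end{theo}

Given a norm $\|\cdot\|$ on $\R^n$ with dual norm $\|\cdot\|_*$, define the perimeter of a Borel set by
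\[
P(A)=\inf\ \liminf_{k\to\infty}\E\|\nabla f_k\|_*,
\]
where the infimum runs over sequences of Lipschitz functions converging to $\1_A$ in $L^1(\mu)$.

\begin{lem}\label{lem:bv}
Let $\omega_1,\dots,\omega_n>0$. For the norm $\max_i|w_i|/\omega_i$, one has $P(A)\le\sum_i\omega_i\I_i(A)$.
\end{lem}

\begin{proof}
Assume that the influences are finite. Let $\chi$ be a smooth probability density supported in a closed ball $U\subset\Omega$, and set
$f_\delta(x)=\int\1_A((1-\delta)x+\delta y)\chi(y)\,dy$.
This function is Lipschitz and tends to $\1_A$ almost everywhere as $\delta\to0$. For $x\in\Omega$ and $y\in U$, convexity gives $e^{-V(x)}\le b^\delta e^{-V((1-\delta)x+\delta y)}$, where $b=\sup e^{-V}/\inf_Ue^{-V}$. Differentiating $f_\delta$ and using Fubini's theorem, we get $\E|\partial_if_\delta|\le b^\delta(1-\delta)^{1-n}\I_i(A)$. The dual norm is $\sum_i\omega_i|\xi_i|$, and the claim follows.
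\end{proof}

The next lemma is a form of McCann's displacement convexity \cite{McC}, which holds in every normed space (see Ohta \cite{Oht}).

\begin{lem}\label{lem:interp}
Let $\|\cdot\|$ be a norm. Let $\pi$ be a probability measure on $\{(x,y):\|x-y\|\le\ell\}$ with marginals $\pi_0\le a_0\mu$ and $\pi_1\le a_1\mu$. Then there are measures $(\nu_s)_{s\in[0,1]}$, of the same mass at least $3/4$, such that $\nu_0\le\pi_0$, $\nu_1\le\pi_1$, $\nu_s\le a_0^{1-s}a_1^s\mu$, and for every Borel set $A$,
\[
|\nu_s(A)-\nu_0(A)|\le4\ell s\max(a_0,a_1)\,P(A).
\]
\end{lem}

\begin{proof}
Choose a norm between $\|\cdot\|$ and $2\|\cdot\|$ whose square has a continuous positive definite Hessian outside the origin. Let $T$ be the optimal map from $\pi_0$ to $\pi_1$ for this squared norm. Then $\int\|Tx-x\|^2d\pi_0\le4\ell^2$, so the set $G=\{\|Tx-x\|\le4\ell\}$ has $\pi_0(G)\ge3/4$. Put $T_s=(1-s)\mathrm{Id}+sT$, and let $\nu_s$ be the image under $T_s$ of the restriction of $\pi_0$ to $G$.

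Almost everywhere, $T$ has an approximate differential $DT$ which is diagonalizable with non-negative eigenvalues \cite[Theorem 6.2.7]{AGS}. The maps $T_s$ are essentially injective, and the change of variables formula applies to them \cite[Lemma 5.5.3]{AGS}. Moreover $\det DT_s\ge(\det DT)^s$ by the arithmetic-geometric mean inequality. If $p_0,p_1$ are the Lebesgue densities of $\pi_0,\pi_1$, the density of $\nu_s$ at $T_sx$ is therefore at most
\[
p_0(x)^{1-s}p_1(Tx)^s\le a_0^{1-s}a_1^se^{-(1-s)V(x)-sV(Tx)}\le a_0^{1-s}a_1^se^{-V(T_sx)}.
\]
Finally, for a Lipschitz function $f$,
\[
\Big|\int f\,d\nu_s-\int f\,d\nu_0\Big|\le4\ell\int_0^s\!\!\int\|\nabla f\|_*\,d\nu_r\,dr\le4\ell s\max(a_0,a_1)\,\E\|\nabla f\|_* ,
\]
and we let $f$ tend to $\1_A$.
\end{proof}

Our first application is an isoperimetric inequality for the enlargement by $K_R$. It strengthens the corresponding inequality for the uniform enlargement, since the Euclidean length of the displacement is controlled as well.

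\begin{prop}\label{prop:small}
Assume $(\mathcal H)$. Every Lipschitz function $\varphi\ge0$ with $\mu(\varphi>0)\le e^{-q}$ satisfies
\[
c\,h\,\E\varphi\le\E N_R(\nabla\varphi).
\]
\end{prop}

\begin{proof}
We use the norm with unit ball $K_R$. Let $\mu(A)=e^{-p}$ with $p\ge q$, and let $\mu_A$ be $\mu$ conditioned on $A$. By Theorem~\ref{th:kls} and the theorem of Gromov and Milman \cite{GM}, a function $F$ which is $1$-Lipschitz for $|\cdot|$ satisfies $\E e^{c|F-\E F|/\sqrt\kappa}\le2$. Hence $\int F\,d\mu_A-\E F\le C\sqrt\kappa\,p$, by Jensen's inequality. Kantorovich duality gives a coupling $(X_0,X_1)$ of $\mu_A$ and $\mu$ with
\[
\E|X_0-X_1|\le C\sqrt\kappa\,p\le CRp/h .
\]
By H\"older's inequality and Borell's lemma, any coupling also satisfies
\[
\E\|X_0-X_1\|_\infty\le(e+1)\big(\E\|X-\E X\|_\infty^p\big)^{1/p}\le Cp/h .
\]
Thus $X_0-X_1\in\ell K_R$ with probability at least $1/2$, for $\ell=Cp/h$. We condition on this event and apply Lemma~\ref{lem:interp} with $a_0=2e^p$ and $a_1=2$. We have $\nu_0(A)\ge3/4$, while for $s=2/p$ we have $\nu_s(A)\le2e^{-ps}<1/3$. So $5/12\le16\,\ell\,e^pP(A)/p$, that is, $P(A)\ge ch\mu(A)$.

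We apply this to the sets $\{\varphi>s\}$, $s>0$. Their indicators are the limits, as $\varepsilon\to0$, of the functions $\varphi_{s,\varepsilon}=\min((\varphi-s)_+/\varepsilon,1)$, and $\int_0^\infty\E N_R(\nabla\varphi_{s,\varepsilon})\,ds\le\E N_R(\nabla\varphi)$. Fatou's lemma concludes the proof.
\end{proof}

The second application will allow us to pass from sets to Lipschitz functions. For the Euclidean norm, approximations of this kind come from the heat flow (see \cite{Mil}). We need a constant which does not depend on the norm.

\begin{prop}\label{prop:lip}
For every norm and every Borel set $A$, there is a $1$-Lipschitz function $g:\R^n\to[0,1]$ such that
\[
\mu(g\ne\1_A)\le12P(A)\qquad\text{and}\qquad\E\|\nabla g\|_*\le12P(A).
\]
\end{prop}

\begin{proof}
Consider the non-negative measures $\pi$ on $\{\|x-y\|\le1\}$ whose marginals satisfy $\pi_0\le\1_A\mu$ and $\pi_1\le\1_{A^c}\mu$. They form a weakly compact set, so one of them has maximal mass $\beta$. If $\beta>0$, Lemma~\ref{lem:interp} applied to $\pi/\beta$ gives $3/4\le\nu_0(A)-\nu_1(A)\le4P(A)/\beta$. In all cases $\beta\le6P(A)$.

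Let $F_0$ and $F_1$ be the supports of $\1_A\mu-\pi_0$ and $\1_{A^c}\mu-\pi_1$. They are at distance at least $1$, since otherwise we could add mass to $\pi$. Also $\mu(A\setminus F_0)\le\beta$ and $\mu(A^c\setminus F_1)\le\beta$. The function $g=\min(1,\mathrm{dist}(\cdot,F_1))$ equals $1$ on $F_0$ and $0$ on $F_1$, so $\mu(g\neq\1_A)\le2\beta$. Its gradient vanishes almost everywhere on $\{g=0\}\cup\{g=1\}$, which gives the second bound.
\end{proof}

\section{Inequalities for influences}\label{sec:main}

Our main results are the following two inequalities, for functions and for sets.

\begin{theo}\label{th:fun}
Let $\mu$ be log-concave and satisfy $(\mathcal H)$. For every Lipschitz function $f$,
\[
\sqrt{\Var(f)}\le\frac Ch\Big(\log R\,\big(\E\|\nabla f\|_1^2\big)^{1/2}+R^{13}e^{q/2}\max_i\|\partial_if\|_{L^2}\Big).
\]
\end{theo}

\begin{theo}\label{th:set}
Let $\mu$ be log-concave and satisfy $(\mathcal H)$. For every Borel set $A$,
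\[
\mu(A)(1-\mu(A))\le\frac Ch\Big(\log R\,\sum_{i=1}^n\I_i(A)+R^{26}e^{q}\max_i\I_i(A)\Big).
\]
\end{theo}

Taking $q$ of order $\log n$ yields \eqref{eq:intro}, together with its usual consequences in the presence of symmetry.

\begin{cor}\label{cor:kkl}
Let $n\ge8$ and let $X$ have a log-concave law $\mu$ on $\R^n$. Assume that $\Cov(X)\le\kappa\,\mathrm{Id}$ and $\|X_i-\E X_i\|_{L^{\log n}}\le\sigma$ for all $i$. Set
\[
\theta=\frac{\log n}\sigma,\qquad\gamma=\frac{\theta}{\log(2+\theta\sqrt\kappa)} .
\]
\begin{enumerate}[label=(\roman*)]
\item Every Borel set $A$ satisfies $\max_i\I_i(A)\ge c\,\mu(A)(1-\mu(A))\,\gamma/n$.
\end{enumerate}
Assume in addition that $\mu$ is invariant under a transitive group $G$ of permutations of the coordinates.
\begin{enumerate}[label=(\roman*),start=2]
\item If $f$ is $G$-invariant and $1$-Lipschitz for $\|\cdot\|_\infty$, then $\Var(f)\le C/\gamma^2$.
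\item If $A$ is a $G$-invariant increasing Borel set and $0<\varepsilon<1/2$, then the set of $s\in\R$ such that $\varepsilon\le\mathbb P(X+(s,\dots,s)\in A)\le1-\varepsilon$ has length at most $C\gamma^{-1}\log(1/\varepsilon)$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $q=\frac12\log n$ and $M=n^{1/q}\sigma=e^2\sigma$, so that $h/\log R\ge c\gamma$. If $q\ge2$ and $R^{26}\le\sqrt n$, then $(\mathcal H)$ holds and (i) follows from Theorem~\ref{th:set}. In (ii) we have $\E(\partial_if)^2=\frac1n\E|\nabla f|^2\le\frac1n$, and Theorem~\ref{th:fun} applies. In the remaining cases $\gamma\le C/\sigma$. Since $\langle\Sigma\xi,\xi\rangle^{1/2}\le\sigma\|\xi\|_1$, both claims then follow from Theorem~\ref{th:kls} and Lemma~\ref{lem:bv}.

For (iii), let $A^s=A-(s,\dots,s)$ and $F(s)=\mu(A^s)$. The function $F$ is non-decreasing, $A^s+(-r,r)^n\subset A^{s+r}$, and all the influences of $A^s$ are equal. So for almost every $s$,
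\[
F'(s)\ge\mu^+(A^s)\ge n\max_i\I_i(A^s)\ge c\gamma F(s)(1-F(s)).
\]
It remains to integrate this inequality.
\end{proof}

\begin{rem}
For the powers of $c_\alpha e^{-|t|^\alpha}dt$, the parameter $\theta$ is of order $(\log n)^{1-1/\alpha}$, and $\theta/n$ is the sharp bound of \cite{KMS}. So (i) is optimal up to the logarithm in the definition of $\gamma$. It gives $\log n/(n\log\log n)$ for every unconditional log-concave measure on $[-1,1]^n$, and for every measure on this cube with $\nabla^2V\ge\mathrm{Id}$, because $\kappa=1$ is admissible in both cases.

Some dependence on $\kappa$ is necessary. If all the coordinates nearly coincide with one uniform variable on $[-1,1]$, the set $\{\sum x_i\ge0\}$ has all its influences of order $1/n$.
\end{rem}

\begin{rem}
In Theorems~\ref{th:fun} and~\ref{th:set}, the parameter $\kappa$ is only used to bound Poincar\'e constants. If Theorem~\ref{th:kls} is replaced by the earlier estimate of Klartag \cite{Kla}, they hold with $\kappa\log n$ in place of $\kappa$. On the cube, with $\kappa$ bounded, this still gives $\log n/(n\log\log n)$.
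\end{rem}

\subsection{Proof of Theorem~\ref{th:fun}}

We call $\mu$ regular if $\Omega$ is bounded with smooth boundary and $V$ is smooth on $\overline\Omega$. Restricting $\mu$ to smooth convex subsets of $\Omega$ and mollifying $V$ shows that $\mu$ is a limit of regular measures, in total variation and with convergence of all moments. So in this subsection we assume that $\mu$ is regular, and that $f$ is smooth on $\overline\Omega$.

The first step is to regularize $f$ by a variational problem of Rudin--Osher--Fatemi type \cite{ROF}. Convexity gives a bound on the Hessian of the minimizer, through a Bochner formula like the one of Finsler geometry \cite{OS}. Constraints on the influences can be added at no cost, and this replaces the commutation property used for products.

\begin{lem}\label{lem:reg}
Let $\Psi$ be a smooth even function on $\R^n$, whose Hessian lies between two positive multiples of the identity. Let $g$ be smooth on $\overline\Omega$, and let $\tau\in(0,+\infty]$ satisfy $\E(\partial_ig)^2\le\tau$ for all $i$. Then there is a function $u$, smooth on $\overline\Omega$, such that $\E(\partial_iu)^2\le\tau$ for all $i$ and
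\begin{align}
\tfrac12\E(u-g)^2+\E\Psi(\nabla u)&\le\E\Psi(\nabla g),\label{eq:energy}\\
\E\tr\Big[\big(\nabla^2\Psi(\nabla u)\,\nabla^2u\big)^2\Big]&\le\E(u-g)^2.\label{eq:bochner}
\end{align}
\end{lem}

\begin{proof}
Let $u$ minimize the left-hand side of \eqref{eq:energy} over $H^1(\Omega)$, subject to the $n$ convex constraints $\E(\partial_iu)^2\le\tau$. Comparison with $g$ gives \eqref{eq:energy}. Constant functions satisfy the constraints strictly, so there are Lagrange multipliers $b_i\ge0$ such that $u$ is the unconstrained minimizer for $\widetilde\Psi(\xi)=\Psi(\xi)+\frac12\sum b_i\xi_i^2$. Write $W=\nabla\widetilde\Psi(\nabla u)$ and $\dv_\mu W=\dv W-\langle\nabla V,W\rangle$. The Euler--Lagrange equation is
\[
\dv_\mu W=u-g\ \text{ in }\Omega,\qquad\langle W,n_\Omega\rangle=0\ \text{ on }\partial\Omega .
\]
This is a uniformly elliptic conormal problem with smooth data. Its solution is bounded by the maximum principle, belongs to $C^{1,\alpha}(\overline\Omega)$, and is then smooth up to the boundary (see \cite[Chapter 10]{LU} and \cite{Lie}).

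We integrate the identity
\[
\dv_\mu\big((\dv_\mu W)W-DW\,W\big)=(\dv_\mu W)^2-\tr[(DW)^2]-\langle\nabla^2V\,W,W\rangle .
\]
Since $W$ is tangent to $\partial\Omega$, the boundary integrand $-\langle DW\,W,n_\Omega\rangle$ is the second fundamental form of $\partial\Omega$ evaluated at $W$, which is non-negative. Therefore $\E\tr[(DW)^2]\le\E(u-g)^2$. Now $DW=\nabla^2\widetilde\Psi(\nabla u)\nabla^2u$. For symmetric matrices $H$ and $G\ge G'\ge0$ one has
\begin{equation}\label{eq:mono}
\tr(GHGH)\ge\tr(G'HGH)\ge\tr(G'HG'H),
\end{equation}
and \eqref{eq:bochner} follows from $\nabla^2\widetilde\Psi\ge\nabla^2\Psi$.
\end{proof}

We want $\Psi$ to be comparable to $N_\rho^2$ and as convex as possible. As is usual, we replace $\ell_\infty$ by $\ell_r$ with a logarithmic $r$. The point is that $r$ depends on $\rho$ and not on the dimension.

\begin{lem}\label{lem:psi}
For $\rho\ge2$ and $\varepsilon>0$ there is a function $\Psi_{\rho,\varepsilon}$ as in Lemma~\ref{lem:reg} such that
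\[
\tfrac1{18}N_\rho^2-\tfrac12\varepsilon^2\le\Psi_{\rho,\varepsilon}\le\tfrac12N_\rho^2 .
\]
Moreover there are continuous functions $d_1,\dots,d_n>0$ on $\R^n$ such that, for all $\xi$,
\[
\nabla^2\Psi_{\rho,\varepsilon}(\xi)\ge\diag\big(1/d_j(\xi)\big)\qquad\text{and}\qquad\max_{w\in K_\rho}\sum_jd_j(\xi)w_j^2\le45\log\rho .
\]
\end{lem}

\begin{proof}
Let $r$ be the least even integer with $r\ge2\log\rho$; then $r\le5\log\rho$. For $w\in K_\rho$ we have $\|w\|_r^r\le|w|^2\le\rho^2$, so $\|w\|_r\le e$. Let $\Psi_{\rho,\varepsilon}$ be the Legendre transform of the smooth convex function
\[
\Phi(v)=\frac12S(v)^{2/r}+\frac{|v|^2}{2\rho^2},\qquad S(v)=\varepsilon^r+\sum_jv_j^r .
\]
If $\|\cdot\|$ is the norm with unit ball $K_\rho$, then $\frac12\|v\|^2\le\Phi(v)\le\frac92\|v\|^2+\frac12\varepsilon^2$, which gives the first claim. Differentiating twice and dropping a non-positive term of rank one, we find
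\[
\rho^{-2}\,\mathrm{Id}\le\nabla^2\Phi(v)\le\diag(d_j),\qquad d_j=(r-1)S(v)^{\frac2r-1}v_j^{r-2}+\rho^{-2}.
\]
By H\"older's inequality, $\sum_jd_jw_j^2\le(r-1)\|w\|_r^2+\rho^{-2}|w|^2\le9r$ on $K_\rho$. Finally $\nabla^2\Psi_{\rho,\varepsilon}(\xi)$ is the inverse of $\nabla^2\Phi(v)$ at $v=\nabla\Psi_{\rho,\varepsilon}(\xi)$.
\end{proof}

The next lemma splits a vector into a sparse part and a part of small Euclidean norm.

\begin{lem}\label{lem:split}
Let $\xi\in\R^n$ and $t>0$ with $t\ge N_\rho(\xi)/\rho^2$. Then fewer than $\rho^2$ indices satisfy $|\xi_i|>t$, and for every $\rho'\ge1$,
\[
N_{\rho'}(\xi)\le\sum_i(|\xi_i|-t)_++\rho'\rho\,t .
\]
\end{lem}

\begin{proof}
If $T=\{i:|\xi_i|>t\}$ had $k\ge\rho^2$ elements, the vector $w=\rho k^{-1/2}\sign(\xi)\1_T$ would lie in $K_\rho$ and satisfy $\langle\xi,w\rangle>\rho^2t\ge N_\rho(\xi)$, which is impossible. Next let $\zeta_i=\sign(\xi_i)\min(|\xi_i|,t)$. If $|\zeta|>\rho t$, then $w=\rho\zeta/|\zeta|$ lies in $K_\rho$ and $\langle\xi,w\rangle\ge\rho|\zeta|>\rho^2t$, again a contradiction. We conclude with $N_{\rho'}(\xi)\le\|\xi-\zeta\|_1+\rho'|\zeta|$.
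\end{proof}

We come to the central estimate. It says that, after regularization, variables of small influence contribute little to the sparse part of the gradient.

\begin{prop}\label{prop:key}
Assume $(\mathcal H)$ and let $\rho\ge R$. Let $u$ and $g$ satisfy \eqref{eq:bochner} for a function $\Psi$ with $\nabla^2\Psi\ge\alpha\nabla^2\Psi_{\rho,\varepsilon}$, where $\alpha>0$. Let $\eta>0$, and let $I$ be a set of indices such that $\E(\partial_iu)^2\le e^{-q}\eta^2$ for all $i\in I$. Define
\[
t=\max\Big(\eta,\frac{N_\rho(\nabla u)}{\rho^2}\Big),\qquad Z=\sum_{i\in I}\big(|\partial_iu|-t\big)_+ .
\]
Then
\[
\|Z\|_{L^2}\le\frac{C_1\log\rho}{\alpha h}\,\|u-g\|_{L^2}.
\]
\end{prop}

\begin{proof}
Write $\xi=\nabla u$, $H=\nabla^2u$, $d_j=d_j(\xi)$, $D=45\log\rho$, and
\[
\mathcal B=\sum_{i,j}\frac{H_{ij}^2}{d_id_j}.
\]
By \eqref{eq:bochner}, \eqref{eq:mono} and Lemma~\ref{lem:psi}, we have $\alpha^2\,\E\mathcal B\le\E(u-g)^2$.

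The functions $p_i=(|\xi_i|-t)_+$, $i\in I$, are Lipschitz on $\overline\Omega$. We claim that, almost everywhere,
\begin{equation}\label{eq:claim}
\sum_{i\in I}N_\rho(\nabla p_i)\le2D\sqrt{\mathcal B}.
\end{equation}
Almost everywhere, only the indices in $T=\{i\in I:p_i>0\}$ contribute. By Lemma~\ref{lem:split} we have $\#T<\rho^2$, so $\1_T\in K_\rho$ and $\sum_{i\in T}d_i\le D$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:psi} give $N_\rho(\zeta)^2\le D\sum_j\zeta_j^2/d_j$ for every vector $\zeta$. Hence
\[
\sum_{i\in T}N_\rho(\nabla\xi_i)\le\sqrt D\,\Big(\sum_{i\in T}d_i\Big)^{1/2}\Big(\sum_{i\in T}\frac1{d_i}\sum_j\frac{H_{ij}^2}{d_j}\Big)^{1/2}\le D\sqrt{\mathcal B}.
\]
Where the function $N_\rho(\xi)$ is differentiable, its gradient is $Hw$, for a point $w\in K_\rho$ at which the maximum defining $N_\rho(\xi)$ is attained. For all $w,w'\in K_\rho$ we have $\langle Hw,w'\rangle\le D\sqrt{\mathcal B}$, by Cauchy--Schwarz again. Thus $N_\rho(\nabla t)\le D\sqrt{\mathcal B}/\rho^2$ almost everywhere. On $T$ we have $\nabla p_i=\pm\nabla\xi_i-\nabla t$, and \eqref{eq:claim} follows.

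By Chebyshev's inequality, $\mu(p_i>0)\le\mu(|\xi_i|>\eta)\le e^{-q}$. So Proposition~\ref{prop:small} applies to each of the functions $Zp_i$, whose sum is $Z^2$. Using $N_R\le N_\rho$ and \eqref{eq:claim}, we obtain
\[
ch\,\E Z^2\le\sum_{i\in I}\E N_\rho\big(Z\nabla p_i+p_i\nabla Z\big)\le2\,\E\Big[Z\sum_{i\in I}N_\rho(\nabla p_i)\Big]\le4D\,\|Z\|_{L^2}(\E\mathcal B)^{1/2}.
\]
This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fun}]
We may assume that $\tau=\max_i\E(\partial_if)^2$ is positive. Set
\[
\eta=\sqrt{e^q\tau},\qquad J=\lceil\log_2R\rceil,\qquad\rho_j=32^{J-j}R\quad(0\le j\le J),\qquad\lambda=\frac{8C_1\log\rho_0}h .
\]
Note that $\rho_0\le32R^6$. We construct smooth functions $u_0=f,u_1,\dots,u_J$, with $\E(\partial_iu_j)^2\le\tau$ for all $i$ and $j$, such that the numbers $a_j=\|N_{\rho_j}(\nabla u_j)\|_{L^2}$ satisfy
\begin{equation}\label{eq:step}
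\|u_{j+1}-u_j\|_{L^2}\le2\lambda a_j,\qquad a_{j+1}\le\frac{a_j}2+\rho_0^2\eta .
\end{equation}
If $a_j=0$, take $u_{j+1}=u_j$. Otherwise let $u_{j+1}$ be given by Lemma~\ref{lem:reg}, with $g=u_j$ and $\Psi=\lambda^2\Psi_{\rho_j,a_j}$. By \eqref{eq:energy} and Lemma~\ref{lem:psi},
\[
\frac12\|u_{j+1}-u_j\|_{L^2}^2+\frac{\lambda^2}{18}\|N_{\rho_j}(\nabla u_{j+1})\|_{L^2}^2\le\lambda^2a_j^2 .
\]
This gives the first half of \eqref{eq:step}, and also $\|N_{\rho_j}(\nabla u_{j+1})\|_{L^2}\le5a_j$. Proposition~\ref{prop:key}, with $\alpha=\lambda^2$ and $I=\{1,\dots,n\}$, yields $\|Z\|_{L^2}\le a_j/4$. By Lemma~\ref{lem:split},
\[
N_{\rho_{j+1}}(\nabla u_{j+1})\le Z+\frac1{32}N_{\rho_j}(\nabla u_{j+1})+\rho_0^2\eta .
\]
Taking $L^2$ norms gives the second half of \eqref{eq:step}.

It follows that $a_j\le2^{-j}a_0+2\rho_0^2\eta$. Since $|\cdot|\le N_{\rho_J}$, Theorem~\ref{th:kls} gives $\sqrt{\Var(u_J)}\le C\sqrt\kappa\,a_J\le CRa_J/h$. As $2^J\ge R$, we arrive at
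\[
\sqrt{\Var(f)}\le2\lambda\sum_{j<J}a_j+\frac{CR}h\,a_J\le\frac Ch\big(a_0\log R+R^{13}\eta\big).
\]
The proof is complete, because $a_0^2\le\E\|\nabla f\|_1^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:set}}

Let $\lambda=(\log R)/h$ and $B=R^{26}e^q/h$. We may assume that
\[
\mathcal N=\lambda\sum_i\I_i(A)+B\max_i\I_i(A)
\]
is finite. Let $\mathcal G$ be the convex set of functions $g:\R^n\to[0,1]$ which are $\lambda^{-1}$-Lipschitz for $\|\cdot\|_\infty$. For $g\in\mathcal G$ we have $\|\nabla g\|_1\le1/\lambda$ almost everywhere, so Theorem~\ref{th:fun} implies
\begin{equation}\label{eq:G}
\Var(g)\le C\Big(\lambda\sum_i\|\partial_ig\|_{L^1}+B\max_i\|\partial_ig\|_{L^1}\Big).
\end{equation}

We need an approximation of $\1_A$ in $\mathcal G$ which controls both terms on the right. For $g\in\mathcal G$ and a probability vector $b\in\R^n$, put
\[
L(g,b)=\|g-\1_A\|_{L^1}+\sum_i(\lambda+Bb_i)\|\partial_ig\|_{L^1}.
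\]
Given $b$, apply Proposition~\ref{prop:lip} to the norm $\max_i|w_i|/(\lambda+Bb_i)$. The resulting function belongs to $\mathcal G$, and by Lemma~\ref{lem:bv} it satisfies $L(g,b)\le24\mathcal N$. Now $L$ is convex in $g$ and affine in $b$, and $b$ ranges over a compact convex set. By the minimax theorem,
\[
\inf_{g\in\mathcal G}\max_bL(g,b)\le24\mathcal N .
\]
For every $g\in\mathcal G$, inequality \eqref{eq:G} gives
\[
\Var(\1_A)\le2\|g-\1_A\|_{L^1}+2\Var(g)\le C\max_bL(g,b).
\]
Hence $\mu(A)(1-\mu(A))\le C\mathcal N$, as required.\qed

\section{An application to juntas}\label{sec:junta}

On the cube, Theorem~\ref{th:set} shows that a set of measure $1/2$ and total influence at most $L\ge1$ has a variable with influence at least $\exp(-CL\log(2\kappa L))$, for $\kappa\ge1$. We now prove that such a set is nearly determined by a bounded number of variables. This extends the theorems of Friedgut \cite{Fri} and, for the solid cube, of Austin \cite{Aus} to dependent coordinates. A step function of the coordinates in $S$ means a function of $(x_i)_{i\in S}$ which is constant on the cells of a finite grid.

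\begin{theo}\label{th:junta}
Let $\mu$ be a log-concave probability measure on $[-1,1]^n$ with covariance at most $\kappa\,\mathrm{Id}$, where $\kappa\ge1$. For $0<\delta<1/2$, set
\[
m(\delta)=(2\kappa)^{\exp(C\delta^{-1}\log(1/\delta))}.
\]
\begin{enumerate}[label=(\roman*)]
\item Every function which is $1$-Lipschitz for $\|\cdot\|_\infty$ is within $\delta$, in $L^1(\mu)$, of a step function of at most $m(\delta)$ coordinates.
\item Let $L\ge1$ and $0<\varepsilon<1$. If $\sum_i\I_i(A)\le L$, and in particular if $\mu^+(A)\le L$, there is a finite union of boxes $A'$, depending on at most $m(c\varepsilon^2/L)$ coordinates, such that $\mu(A\triangle A')\le\varepsilon$.
\end{enumerate}
\end{theo}

There is one new difficulty. Conditioning on some coordinates may greatly increase the covariance of the others. We deal with it by regularizing at many scales at once and selecting a range of scales in which the gradient has little mass.

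\begin{proof}
For (i), it is enough to reach the precision $C\delta$. We may assume that the function $g$ is smooth and, after doubling $\kappa$, that $\mu$ is regular. Let $J=\lceil1/\delta\rceil$ and define
\[
\rho_1=(2\kappa/\delta)^8,\qquad q_j=\delta^{-3}\log\rho_j,\qquad\rho_{j+1}=e^{6q_j}.
\]
Condition $(\mathcal H)$ holds with $q=q_j$ and $M=2$. The corresponding parameters are $h_j=q_j/2$ and $R_j=2+h_j\sqrt\kappa\le2+\rho_j^{7/8}\le\rho_j$. Let $\rho_*=2\sqrt n$, so that $N_{\rho_*}=\|\cdot\|_1$. We apply Lemma~\ref{lem:reg} with $\tau=+\infty$ and
\[
\Psi=\delta^2\Big(\Psi_{\rho_*,1}+\frac1J\sum_{j=1}^J\Psi_{\rho_j,1}\Big).
\]
Write $\xi=\nabla u$. Since $\|\nabla g\|_1\le1$, inequality \eqref{eq:energy} and Lemma~\ref{lem:psi} give
\[
\|u-g\|_{L^2}\le2\delta,\qquad\E\|\xi\|_1^2\le36 .
\]
By the pigeonhole principle there is an index $j\le J$, fixed from now on, such that
\begin{equation}\label{eq:gap}
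\E\sum_i|\xi_i|\,\1_{\{1/\rho_{j+1}<|\xi_i|\le1/\rho_j\}}\le6\delta .
\end{equation}

Let $\eta=1/(2\rho_j)$ and $S=\{i:\E\xi_i^2>e^{-q_j}\eta^2\}$. Then $\#S\le144\rho_j^2e^{q_j}\le e^{2q_j}$. Since $2q_j\le\log\rho_{J+1}=(6\delta^{-3})^J\log\rho_1$, we have $\#S\le m(\delta)$. We apply Proposition~\ref{prop:key} with $\rho=\rho_j$, $I=S^c$ and $\alpha=\delta^2/J\ge\delta^3/2$, and obtain $\|Z\|_{L^2}\le8C_1\delta$. Where $\|\xi\|_1\le\rho_j/2$, the threshold $t$ equals $\eta$. Therefore
\begin{equation}\label{eq:top}
\E\sum_{i\notin S}|\xi_i|\,\1_{\{|\xi_i|>1/\rho_j\}}\le2\,\E Z+\E\big[\|\xi\|_1\1_{\{\|\xi\|_1>\rho_j/2\}}\big]\le C\delta .
\end{equation}
Decompose $\xi=\xi_S+\xi'+\xi''$, where $\xi_S$ keeps the coordinates in $S$, and $\xi'$ keeps the coordinates outside $S$ with $|\xi_i|>1/\rho_{j+1}$. By \eqref{eq:gap} and \eqref{eq:top},
\[
\E\|\xi'\|_1\le C\delta,\qquad\E|\xi''|^2\le\E\|\xi\|_1/\rho_{j+1}\le6e^{-6q_j}.
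\]

Cut $[-1,1]$ into $2J$ equal intervals in each coordinate of $S$. This divides the cube into $k=(2J)^{\#S}$ boxes. For a box $Q$ of positive measure, the conditioned measure $\mu_Q$ is log-concave; let $\Sigma_Q$ be its covariance matrix. Under $\mu_Q$, the coordinates in $S$ have standard deviation at most $\delta$, and the others at most $1$. Moreover, H\"older's inequality and Borell's lemma, with exponent $\ell_Q=\log(e^2/\mu(Q))$, give $\Sigma_Q\le C\kappa\,\ell_Q^2\,\mathrm{Id}$. Thus
\[
\langle\Sigma_Q\xi,\xi\rangle^{1/2}\le\delta\|\xi_S\|_1+\|\xi'\|_1+C\sqrt\kappa\,\ell_Q|\xi''| .
\]
By Jensen's inequality, $\sum_Q\mu(Q)\ell_Q^2\le\log^2(e^2k)$. Let $\bar u$ be the step function equal on each $Q$ to the mean of $u$ under $\mu_Q$. We apply the second inequality of Theorem~\ref{th:kls} to each $\mu_Q$ and sum:
\[
\E|u-\bar u|\le C\delta+C\sqrt\kappa\,\log(e^2k)\,e^{-3q_j}\le C\delta+C\sqrt\kappa\,\log(2J)\,e^{-q_j}\le C\delta .
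\]
Together with $\|u-g\|_{L^2}\le2\delta$, this proves (i).

For (ii), apply Proposition~\ref{prop:lip} to the norm $\Lambda\|\cdot\|_\infty$, with $\Lambda=48L/\varepsilon$. By Lemma~\ref{lem:bv} we get a function $g$, which is $\Lambda$-Lipschitz for $\|\cdot\|_\infty$, with $\|g-\1_A\|_{L^1}\le\varepsilon/4$. Part (i), applied to $g/\Lambda$ with $\delta=\varepsilon/(4\Lambda)$, gives a step function $\bar g$ with $\|\bar g-\1_A\|_{L^1}\le\varepsilon/2$. We take $A'=\{\bar g>1/2\}$.
\end{proof}

\begin{rem}
The size of the junta does not depend on $n$, but it is doubly exponential in $1/\delta$, whereas a single exponential is known for products. The second exponential comes only from the growth of $\Sigma_Q$. Suppose that $\Sigma_Q\le\kappa\,\mathrm{Id}$ for all boxes $Q$, as happens for product measures and when $\nabla^2V\ge\kappa^{-1}\mathrm{Id}$. Then the single scale $\rho_1$ suffices, with $q=\delta^{-2}\log\rho_1$, and the same proof gives $\exp(C\delta^{-2}\log(2\kappa/\delta))$ coordinates. We do not know whether a single exponential is enough in general, or whether Theorem~\ref{th:junta} holds with no dependence on $\kappa$.
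\end{rem}

\end{document}
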